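\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}[1]{\langle #1 \rangle}
\newcommand{\cD}{\mathcal{D}}
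\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\title{Generalized Koszul duality over an arbitrary degree 0 part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a locally finite graded algebra such that $A_0$ has a linear projective resolution. L. Li proved a Koszul duality for $A$ when $A_0$ satisfies a splitting condition. We prove a Koszul duality with no condition on $A_0$. The algebra and its Koszul modules are always recovered from their duals. We identify the dual category, and show that the regularity of the dual of a module equals the supremum of the projective dimensions of its components over $A_0$. The result extends to tilting modules, where it contains Madsen's duality. We also show that the usual vanishing of $\Ext$ off the diagonal does not by itself give a duality, even when $A_0$ is symmetric and of finite representation type. For several classes of degree 0 parts we determine exactly when it does.
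\end{abstract}

\maketitle

\section{Introduction}

Category algebras of finite EI categories, extension algebras of standard modules and many other graded algebras have a degree 0 part which is not semisimple. They lie outside the classical Koszul theory of \cite{BGS}, and one would like a Koszul duality for them which asks nothing of the degree 0 part.

The existing versions need further hypotheses. Woodcock \cite{Woodcock} takes $A$ to be projective over $A_0$ on both sides. Positselski \cite{Positselski} allows any base ring but takes $A$ to be projective on one side. Madsen \cite{Madsen2} replaces $A_0$ by a tilting module $T$ and assumes $\gldim A_0 < \infty$, as do Haugland and Sand{\o}y \cite{HS} in their higher version. The $T$-Koszul algebras of \cite{GRS, Madsen1} allow any $A_0$, but their definitions are more demanding. In \cite{Madsen1}, for instance, one of the axioms is the invertibility of the counit which recovers $A$ from its dual. H. Li and Wu \cite{LiWu} resolve $A_0/\rad A_0$ instead of $A_0$, which leads to a different dual.

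We work in the setting of L. Li \cite{Li1, Li2}. Let $A = \bigoplus_{i \geqslant 0} A_i$ be a locally finite graded algebra. A graded module is \textit{Koszul} if it has a projective resolution whose $i$-th term is generated in degree $i$, and $A$ is a \textit{Koszul algebra} if $A_0$ is a Koszul module. Put $\Gamma = \Ext_A^{\ast}(A_0, A_0)$, $E = \Ext_A^{\ast}(-, A_0)$ and $E_{\Gamma} = \Ext_{\Gamma}^{\ast}(-, \Gamma_0)$. By \cite[Theorem 2.3.1]{Li1} and \cite[Theorem 1.2]{Li2}, for a Koszul algebra $A$ the functor $E$ is a duality between Koszul $A$-modules and Koszul $\Gamma$-modules, provided that $A_0$ satisfies the following condition.

\medskip
\noindent\textbf{(S): All monomorphisms between finitely generated projective $A_0$-modules, left or right, split.}
\medskip

Equivalently, $A_0$ and $A_0^{\op}$ have finitistic dimension 0. This forces a Koszul algebra to be projective over $A_0$. Without (S) projectivity can fail, and $\Gamma$ need not even be generated in degrees 0 and 1 (Example \ref{nonproj}). Our main theorem shows that there is nevertheless a duality.

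Call a graded $A$-module $M$ \textit{diagonal} if $\ext^i_A(M, A_0\sh{j}) = 0$ for $i \neq j$. Let $\reg M$ be the supremum of the numbers $j - i$ such that the $i$-th term of the minimal projective resolution of $M$ has a minimal generator of degree $j$.

\begin{theorem}\label{main}
Let $A$ be a Koszul algebra, with $A_0$ an arbitrary finite-dimensional algebra.
\begin{enumerate}
\item $\Ext_{\Gamma}^{\ast}(\Gamma_0, \Gamma_0) \cong A$ as graded algebras, and $E_{\Gamma}EM \cong M$ naturally for every Koszul $A$-module $M$.
\item $E$ is a duality between the category of Koszul $A$-modules and the category of diagonal $\Gamma$-modules which are projective over $\Gamma_0$.
\item For every Koszul $A$-module $M \neq 0$,
\[
\Tor_i^{\Gamma}(\Gamma_0, EM)_j \cong \Ext_{A_0}^{j-i}(M_j, A_0), \qquad \reg EM = \sup_j \pd_{A_0} M_j .
\]
Moreover, $EM$ is Koszul if and only if $M$ is projective over $A_0$. In particular, $\Gamma$ is a Koszul algebra if and only if $A$ is projective over $A_0$.
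\end{enumerate}
\end{theorem}

The target category in (2) cannot in general be replaced by the Koszul $\Gamma$-modules. In fact (S) is exactly the condition for this.

\begin{theorem}\label{splitting}
A finite-dimensional algebra $R$ satisfies \textnormal{(S)} if and only if, for every Koszul algebra $A$ with $A_0 = R$, the functor $E$ is a duality between Koszul $A$-modules and Koszul $\Gamma$-modules.
\end{theorem}

We deduce Theorem \ref{main} from a statement which is symmetric in $A$ and $\Gamma$. Let $T$ be an $A_0$-module. Call $M$ \textit{$T$-diagonal} if $\ext^i_A(M, T\sh{j}) = 0$ for $i \neq j$. Call the pair $(A, T)$ \textit{admissible} if $T$ is a tilting $A_0$-module, $T$ is $T$-diagonal, and $\pd_{A_0} A_i < \infty$ for every $i$. No common bound on these dimensions is required. In this situation $\Gamma$, $E$ and $E_{\Gamma}$ denote $\Ext_A^{\ast}(T,T)$, $\Ext_A^{\ast}(-,T)$ and $\Ext_{\Gamma}^{\ast}(-,T)$. Let $\cK(A)$ be the category of $T$-diagonal modules all of whose components have finite projective dimension over $A_0$. Let $\cP(A)$ be the full subcategory of the graded derived category formed by those $X$ for which every $X_j$ is a perfect complex over $A_0$ and $X_j$ is acyclic for $j \ll 0$.

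\begin{theorem}\label{tilting}
Let $(A,T)$ be an admissible pair.
\begin{enumerate}
\item $(\Gamma, T)$ is admissible, and $\Ext_{\Gamma}^{\ast}(T,T) \cong A$ as graded algebras.
\item There is a triangulated duality between $\cP(A)$ and $\cP(\Gamma)$. It restricts to a duality $E$ between $\cK(A)$ and $\cK(\Gamma)$, with quasi-inverse $E_{\Gamma}$.
\item For $M \in \cK(A)$ we have $\Tor_i^{\Gamma}(\Gamma_0, EM)_j \cong \Ext_{A_0}^{j-i}(M_j, T)$. The module $EM$ is Koszul if and only if all $M_j$ lie in $\add T$, and $M$ is Koszul if and only if all $(EM)_j$ lie in $\add T$.
\end{enumerate}
\end{theorem}

Madsen's $T$-Koszul algebras \cite{Madsen2} give admissible pairs. So do the Koszul algebras of \cite{Li1, Li2} and, over a finite-dimensional base, the finitely projective Koszul rings of \cite{Positselski}. The proofs of (1) and (2) build on Madsen's method.

It is natural to hope that the finiteness condition in Theorem \ref{tilting} can be removed as well, at least for $T = A_0$. Call $A$ a \textit{diagonal algebra} if $A_0$ is a diagonal module. For semisimple $A_0$ this is the classical definition of a Koszul algebra. We say that a diagonal algebra \textit{has the Koszul duality} if $\Gamma$ is diagonal and the canonical map $A \to \Ext_{\Gamma}^{\ast}(\Gamma_0, \Gamma_0)$ is bijective. The hope is false: Example \ref{fourteen} is a diagonal algebra of dimension 14 whose degree 0 part is symmetric and of finite representation type, and for which $\Gamma$ is not diagonal. More precisely, we have the following result.

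\begin{theorem}\label{limit}
For a finite-dimensional $k$-algebra $R$ consider the following statements.
\begin{enumerate}
\item Every diagonal algebra whose degree 0 part is a finite product of copies of $k$ and $R$ has the Koszul duality.
\item Every $R$-module $N$ with $\Ext_R^i(N,R) = 0$ for all $i \geqslant 1$ is projective.
\end{enumerate}
Then \textnormal{(2)} implies \textnormal{(1)}. If $k$ is not algebraic over a finite field, then \textnormal{(1)} implies \textnormal{(2)} in each of these cases:
\begin{enumerate}
\item[(a)] $R$ has only finitely many indecomposable Gorenstein projective modules;
\item[(b)] $R$ is the group algebra of a finite group;
\item[(c)] $R$ is Gorenstein and has a positive grading with semisimple degree 0 part.
\end{enumerate}
\end{theorem}

For Gorenstein $R$, statement (2) says that $\gldim R < \infty$. Thus among the Gorenstein algebras in (a)--(c), Madsen's hypothesis is necessary for (1). We do not know whether (1) implies (2) for all $R$ and all $k$.

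The paper is arranged as follows. Section 2 constructs the duality functors, and Section 3 proves Theorems \ref{tilting} and \ref{main}. Section 4 treats the splitting condition. Diagonal algebras and Theorem \ref{limit} occupy the last section.

We fix some conventions. The field $k$ is arbitrary. Graded algebras are positively graded and locally finite, but need not be generated in degrees 0 and 1. Modules are left modules unless stated otherwise. Graded modules are locally finite and bounded below, and non-graded ones are finite-dimensional, except in injective resolutions and derived categories. We regard $A_0$-modules as graded $A$-modules concentrated in degree 0. The degree shift is $M\sh{s}_i = M_{i-s}$, while $[1]$ is the shift of complexes, and $\Sigma = \sh{1}[1]$. We write $\hom$ and $\ext$ for graded homomorphisms and extensions. Since $\Ext^i_A(M,T) = \prod_j \ext^i_A(M, T\sh{j})$, for a $T$-diagonal module $M$ we have $\Ext^i_A(M,T) = \ext^i_A(M, T\sh{i})$. The Yoneda product of $g \colon T \to \Sigma^i T$ and $f \colon M \to \Sigma^j T$ is $\Sigma^j(g) \circ f$. Thus $T$ is a left module over $\Gamma_0 = \End_{A_0}(T)$.

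By $\cD(A)$ we denote the derived category of all graded $A$-modules, and by $\per A$ its thick subcategory generated by all $A\sh{j}$. The word \textit{degree} refers to the internal grading and \textit{position} to the cohomological one. A complex $X$ has subcomplexes $X_{\geqslant m}$ and $X_{>m}$, and its components $X_j$ are complexes of $A_0$-modules. We say that $X$ \textit{lives in degrees} $\geqslant m$ if $X_j$ is acyclic for $j < m$.

\section{The duality functors}

In this section $T$ is any $A_0$-module which is $T$-diagonal over $A$, and $\Gamma = \Ext_A^{\ast}(T,T)$. We lift $E$ to derived categories and find a class of objects which are recovered from their duals.

We begin with minimal resolutions. A graded module $N$ over a graded algebra $B$ has a minimal projective resolution $P^{\bullet}$ with locally finite terms; see \cite[Lemma 2.1.1]{Li1}. In particular $\Gamma$ is locally finite. Put $C^i_j = (B_0 \otimes_B P^i)_j$, so that $P^i \cong \bigoplus_j B \otimes_{B_0} C^i_j \sh{j}$. For fixed $j$, the $C^i_j$ form a complex $C_j$ of finitely generated projective $B_0$-modules. Its differentials land in the radical, and its homology is $\Tor^B_{\ast}(B_0, N)_j$.

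\begin{lemma}\label{minimal}
With this notation:
\begin{enumerate}
\item $\reg N = \sup \{ j - i \mid \Tor_i^B(B_0, N)_j \neq 0 \}$;
\item $N$ is Koszul if and only if $\Tor_i^B(B_0,N)_j$ is zero for $i \neq j$ and is a projective $B_0$-module for $i = j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Nakayama's lemma, the least $i$ with $C^i_j \neq 0$ is also the least $i$ at which $C_j$ has nonzero homology. This gives (1). If the homology of $C_j$ occurs only at $i = j$, then $C_j$ is a shifted minimal projective resolution of that homology. So the condition in (2) says exactly that $C^i_j = 0$ for $i \neq j$.
\end{proof}

Let $I$ be a minimal graded injective resolution of $T$. It is concentrated in degrees $\leqslant 0$, because the positive degree part of an essential extension of a module concentrated in degrees $\leqslant 0$ must vanish. For a complex $Z$ of $A_0$-modules we therefore have $\hom_A(Z, I) = \Hom_{A_0}(Z, I_0)$, and $I_0$ is an injective resolution of $T$ over $A_0$. Hence
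\begin{equation}\label{zero}
\Hom_{\cD(A)}(Z, T[n]) \cong \Ext^n_{A_0}(Z,T).
\end{equation}

The next construction is a contravariant form of the one in \cite[\S 3.2]{Madsen2}, which rests on \cite{Keller}.

\begin{lemma}\label{functors}
There are triangulated functors $G \colon \cD(A)^{\op} \to \cD(\Gamma)$ and $G' \colon \cD(\Gamma)^{\op} \to \cD(A)$ with the following properties.
\begin{enumerate}
\item $H^n(GX)_j \cong \Hom_{\cD(A)}(X, \Sigma^j T[n])$, naturally and compatibly with the action of $\Gamma$.
\item $GT \cong \Gamma$ and $GA \cong T$. There are natural isomorphisms $G(\Sigma X) \cong (GX)\sh{1}$ and $G(X\sh{1}) \cong \Sigma GX$.
\item $G$ is bijective on $\Hom_{\cD(A)}(X, \Sigma^j T[n])$ for all $X$, $j$ and $n$.
\item $\Hom_{\cD(A)}(X, G'Y) \cong \Hom_{\cD(\Gamma)}(Y, GX)$ naturally, and $H^n(G'Y)_j \cong \Hom_{\cD(\Gamma)}(Y, \Sigma^j T[n])$.
\item $G$ and $G'$ preserve the property of living in degrees $\geqslant m$.
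\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Sigma$ is an automorphism of the dg category of complexes of graded $A$-modules. Put
\[
\cE = \bigoplus_{j \in \mathbb{Z}} \hom_A^{\bullet}(I, \Sigma^j I), \qquad FX = \bigoplus_{j \in \mathbb{Z}} \hom_A^{\bullet}(X, \Sigma^j I).
\]
With the product $g \cdot f = \Sigma^j(g) \circ f$ for $f$ of degree $j$, we get a graded dg algebra $\cE$ and a graded dg $\cE$-module $FX$. The functor $F$ preserves acyclicity, $FI = \cE$, and $F(\Sigma X) \cong (FX)\sh{1}$.

Since $T$ is $T$-diagonal, the cohomology of $\cE$ is $\Gamma$, placed in position 0. So we have quasi-isomorphisms of graded dg algebras $\cE \leftarrow \tau_{\leqslant 0} \cE \rightarrow \Gamma$. By \cite{Keller} they induce an equivalence from the derived category of graded dg $\cE$-modules to $\cD(\Gamma)$. This equivalence sends $\cE$ to $\Gamma$, commutes with $\sh{1}$, and preserves cohomology as a $\Gamma$-module. Let $G$ be its composite with $F$.

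Then (1) holds, as do $GT \cong \Gamma$ and $G(\Sigma X) \cong (GX)\sh{1}$. The isomorphism $GA \cong T$ follows from (1). The last isomorphism in (2) follows from $X\sh{1} = \Sigma(X[-1])$. For (3), note that $G(\Sigma^j T[n]) \cong \Gamma\sh{j}[-n]$. Evaluation at the generator identifies $\Hom(\Gamma\sh{j}[-n], GX)$ with $H^n(GX)_j$, and under this identification the map induced by $G$ is the isomorphism in (1).

By (1), $G$ takes coproducts to products. As $\cD(A)$ is compactly generated, the functor $\Hom(Y, G-)$ is representable by Brown's theorem \cite{Neeman}. This defines the adjoint $G'$, which is triangulated. Taking $X = A\sh{j}[-n]$ and using (2), we obtain the formula in (4).

Finally, suppose that $X$ lives in degrees $\geqslant m$. Then $X \cong X_{\geqslant m}$, and $\hom_A^{\bullet}(X_{\geqslant m}, \Sigma^j I) = 0$ for $j < m$. The same argument applies over $\Gamma$, so (5) follows from (1) and (4).
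\end{proof}

The adjunction gives morphisms of triangulated functors $\eta_X \colon X \to G'GX$ and $\varepsilon_Y \colon Y \to GG'Y$. For every $Z$, the map $\Hom(Z, \eta_X)$ is identified with
\begin{equation}\label{unit}
G \colon \Hom_{\cD(A)}(Z, X) \longrightarrow \Hom_{\cD(\Gamma)}(GX, GZ).
\end{equation}
Let $\delta(X)$ be a cone of $\eta_X$. By the $3 \times 3$ lemma, a triangle $X' \to X \to X'' \to X'[1]$ gives a triangle $\delta(X') \to \delta(X) \to \delta(X'') \to \delta(X')[1]$. We call $X$ \textit{reflexive} if $\delta(X) = 0$.

The following truncation argument is adapted from \cite[\S 4.1]{Madsen2}.

\begin{proposition}\label{reflexive}
Suppose that $X \in \cD(A)$ lives in degrees $\geqslant s$ for some $s$, and that every $X_j$ lies in the thick subcategory $\thick T$ of the derived category of $A_0$. Then $X$ is reflexive.
\end{proposition}

\begin{proof}
By Lemma \ref{functors}(3) and \eqref{unit}, every $T\sh{j}$ is reflexive. Reflexive objects form a thick subcategory, so every $X_j\sh{j}$ is reflexive. For each $m$, the complex $X/X_{>m}$ is a finite iterated extension of such objects. Hence $\delta(X) \cong \delta(X_{>m})$, which lives in degrees $> m$ by Lemma \ref{functors}(5). Since $m$ is arbitrary, $\delta(X) = 0$.
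\end{proof}

A module $M$ is $T$-diagonal if and only if $GM$ has cohomology only in position 0, and then $GM \cong EM$. For $m \in M_j$ let $\rho_m \colon A\sh{j} \to M$ send $1$ to $m$. Iterating the last isomorphism of Lemma \ref{functors}(2), we may regard $G\rho_m$ as a morphism $\hat{m} \colon GM \to \Sigma^j T$. In particular we obtain a map $A \to \bigoplus_j \ext_{\Gamma}^j(T, T\sh{j})$, $a \mapsto \hat{a}$. This is the canonical map mentioned in the introduction.

\begin{lemma}\label{products}
The module $A$ is reflexive if and only if $T$ is $T$-diagonal over $\Gamma$ and the canonical map is bijective. In this case the canonical map is an isomorphism of graded algebras, and $m \mapsto \hat{m}$ is a natural isomorphism of graded $A$-modules $M \cong E_{\Gamma}EM$ for every reflexive $T$-diagonal module $M$.
\end{lemma}

\begin{proof}
Let $M$ be $T$-diagonal. By \eqref{unit}, the map $H^n(\eta_M)_j$ has target $\ext_{\Gamma}^{j+n}(EM, T\sh{j})$, and for $n = 0$ it is $m \mapsto \hat{m}$. Thus $M$ is reflexive if and only if $EM$ is $T$-diagonal and $m \mapsto \hat{m}$ is bijective. This applies to $M = A$, for which $EM = T$.

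For $a \in A_i$ and $m \in M_j$ we have $\rho_{am} = \rho_m \circ \rho_a\sh{j}$. By naturality of the isomorphism $G(X\sh{j}) \cong \Sigma^j GX$, it follows that $\widehat{am} = \Sigma^j(\hat{a}) \circ \hat{m}$. This is the Yoneda product of $\hat{a}$ and $\hat{m}$, and the remaining statements follow.
\end{proof}

\section{Generalized Koszul duality}

We now prove Theorems \ref{tilting} and \ref{main}. Two standard facts about a tilting $A_0$-module $T$ will be used \cite{Miyashita}: $\thick T$ is the category of perfect complexes, and $T$ is a tilting module over $\End_{A_0}(T)$.

\begin{lemma}\label{cells}
Let $B$ be a graded algebra with $\pd_{B_0} B_i < \infty$ for all $i$. For $X \in \cP(B)$ and $m \in \mathbb{Z}$, there is a triangle $X' \to X \to X'' \to X'[1]$ such that $X' \in \per B$ and $X''$ lives in degrees $> m$.
\end{lemma}

\begin{proof}
The hypothesis gives $\per B \subseteq \cP(B)$. Suppose that $X$ lives in degrees $\geqslant s$. The multiplication map $B \otimes^{\mathbf{L}}_{B_0} X_s \sh{s} \to X$ is a quasi-isomorphism in degree $s$, and its source is in $\per B$. So its cone belongs to $\cP(B)$ and lives in degrees $> s$. Repeat this step finitely many times and apply the octahedral axiom.
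\end{proof}

\begin{proposition}\label{derived}
If $(A,T)$ is admissible, then $G$ and $G'$ are mutually quasi-inverse dualities between $\cP(A)$ and $\cP(\Gamma)$. Moreover, $\pd_{\Gamma_0} \Gamma_i < \infty$ for all $i$.
\end{proposition}

\begin{proof}
Every object of $\cP(A)$ is reflexive by Proposition \ref{reflexive}.

Since $\pd_{\Gamma_0} T < \infty$, we have $G(A\sh{j}) \cong \Sigma^j T \in \cP(\Gamma)$. Hence $G(\per A) \subseteq \cP(\Gamma)$. Take $X \in \cP(A)$ and a triangle as in Lemma \ref{cells}. By Lemma \ref{functors}(5), $(GX)_j \cong (GX')_j$ for $j \leqslant m$, and $(GX)_j$ is acyclic for $j \ll 0$. As $m$ is arbitrary, $GX \in \cP(\Gamma)$. For $X = T$ this gives $\Gamma \in \cP(\Gamma)$, which is the last statement.

Now $\Gamma\sh{j} \cong G(\Sigma^j T)$ and $\Sigma^j T$ is reflexive. So $G'(\Gamma\sh{j}) \cong \Sigma^j T$, and $\varepsilon$ is invertible on $\Gamma\sh{j}$ by the identity $G(\eta_X) \circ \varepsilon_{GX} = 1$. Consequently $\varepsilon$ is invertible on $\per \Gamma$, and $G'(\per \Gamma) \subseteq \cP(A)$.

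Take $Y \in \cP(\Gamma)$. Lemma \ref{cells} applies to $\Gamma$ and gives a triangle $Y' \to Y \to Y'' \to Y'[1]$. The objects $Y''$, $G'Y''$ and $GG'Y''$ all live in degrees $> m$. Hence for $j \leqslant m$ the complex $(G'Y)_j$ is perfect and $\varepsilon_Y$ is a quasi-isomorphism in degree $j$. Also $(G'Y)_j$ is acyclic for $j \ll 0$. Thus $G'Y \in \cP(A)$ and $\varepsilon_Y$ is invertible.
\end{proof}

The next proposition reads the minimal resolution of $EM$ from the $A_0$-module structure of $M$.

\begin{proposition}\label{tor}
If $(A,T)$ is admissible and $M \in \cK(A)$, then
\[
\Tor_i^{\Gamma}(\Gamma_0, EM)_j \cong \Ext_{A_0}^{j-i}(M_j, T)
\]
as $\Gamma_0$-modules. Moreover, $EM$ is Koszul if and only if $M_j \in \add T$ for all $j$.
\end{proposition}

\begin{proof}
Write $tY = \Gamma_0 \otimes^{\mathbf{L}}_{\Gamma} Y$. If $Y$ lives in degrees $\geqslant m$, then it has a $K$-projective resolution concentrated in these degrees. So $tY$ lives in degrees $\geqslant m$, and $(tY)_m \cong Y_m$.

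The complex $tG(T\sh{l}) \cong \Sigma^l \Gamma_0$ has cohomology only in degree $l$. Since $M_l \in \thick T$, the same is true of $tG(M_l\sh{l})$. Hence $tG(M/M_{\geqslant j})$ is acyclic in degree $j$. So is $tG(M_{>j})$, which lives in degrees $> j$. Therefore
\[
(tGM)_j \cong \big(tG(M_j\sh{j})\big)_j \cong \big(G(M_j\sh{j})\big)_j .
\]
The cohomology of the left side in position $-i$ is $\Tor_i^{\Gamma}(\Gamma_0, EM)_j$. By Lemma \ref{functors}(1) and \eqref{zero}, that of the right side is $\Ext^{j-i}_{A_0}(M_j, T)$.

By Lemma \ref{minimal}(2), $EM$ is now Koszul if and only if each $\mathbf{R}\!\Hom_{A_0}(M_j, T)$ is isomorphic to a projective $\Gamma_0$-module placed in position 0. The functor $\mathbf{R}\!\Hom_{A_0}(-,T)$ is fully faithful on $\thick T$ and maps $\add T$ onto the finitely generated projective $\Gamma_0$-modules. So this condition is equivalent to $M_j \in \add T$.
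\end{proof}

\begin{proof}[Proof of Theorem \ref{tilting}]
Since $A \in \cP(A)$, it is reflexive. By Lemma \ref{products}, $T$ is $T$-diagonal over $\Gamma$ and $\Ext_{\Gamma}^{\ast}(T,T) \cong A$. Together with Proposition \ref{derived} and the fact that $T$ is a tilting $\Gamma_0$-module, this proves (1).

By parts (1) and (4) of Lemma \ref{functors}, $\cK(A)$ consists of those $X \in \cP(A)$ for which $X$ and $GX$ both have cohomology only in position 0. Likewise $\cK(\Gamma)$ consists of those $Y \in \cP(\Gamma)$ for which $Y$ and $G'Y$ have this property. So the duality of Proposition \ref{derived} restricts to a duality $E$ between $\cK(A)$ and $\cK(\Gamma)$. By Lemma \ref{products}, $E_{\Gamma}$ is a quasi-inverse. This proves (2).

The first two assertions of (3) are Proposition \ref{tor}. For the last one, apply that proposition to the admissible pair $(\Gamma, T)$ and the module $EM$, and use $E_{\Gamma}EM \cong M$.
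\end{proof}

It remains to see that a linear resolution supplies the required finiteness.

\begin{lemma}\label{finite}
If $A$ is a Koszul algebra, then $(A, A_0)$ is admissible and every Koszul $A$-module lies in $\cK(A)$.
\end{lemma}

\begin{proof}
Let $M$ be Koszul, with $P^i = A \otimes_{A_0} C^i \sh{i}$ in its resolution. Clearly $M$ is diagonal. In degree $n$ the resolution reads
\[
0 \to C^n \to A_1 \otimes_{A_0} C^{n-1} \to \cdots \to A_n \otimes_{A_0} C^0 \to M_n \to 0,
\]
and $A_i \otimes_{A_0} C^{n-i} \in \add A_i$ as a left $A_0$-module.

First take $M = A_0$ and $n \geqslant 1$. Then $C^0 = A_0$ and $M_n = 0$, so $A_n$ has a finite resolution by modules in $\add(A_0 \oplus \cdots \oplus A_{n-1})$. By induction $\pd_{A_0} A_n < \infty$. For general $M$, the same sequence now gives $\pd_{A_0} M_n < \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{finite} we can apply Theorem \ref{tilting} with $T = A_0$. As a $\Gamma$-module, $T$ is then $\Gamma_0$. This gives (1).

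By Theorem \ref{tilting}(3), the Koszul $A$-modules are exactly those $M \in \cK(A)$ for which $EM$ is projective over $\Gamma_0$. Every diagonal $\Gamma$-module which is projective over $\Gamma_0$ lies in $\cK(\Gamma)$, so (2) follows.

The formula for $\Tor$ and the criterion for $EM$ to be Koszul are in Theorem \ref{tilting}(3). If $N \neq 0$ has finite projective dimension over $A_0$, then $\pd_{A_0} N$ is the largest $n$ with $\Ext^n_{A_0}(N, A_0) \neq 0$. So the formula for $\reg EM$ follows from Lemma \ref{minimal}(1). Finally, take $M = A$ and note that $EA = \Gamma_0$.
\end{proof}

\section{The splitting condition}

This section locates the role of (S). Parts (2) and (3) of Theorem \ref{main} give at once the following form of Li's theorem, valid for every $A_0$.

\begin{corollary}\label{both}
If $A$ is a Koszul algebra, then $E$ is a duality between the Koszul $A$-modules which are projective over $A_0$ and the Koszul $\Gamma$-modules which are projective over $\Gamma_0$.
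\end{corollary}

\begin{proof}[Proof of Theorem \ref{splitting}]
Suppose that $R$ satisfies (S), and let $A$ be Koszul with $A_0 = R$. Modules of finite projective dimension over $R$ or over $\Gamma_0 \cong R^{\op}$ are projective. By Lemma \ref{finite}, $A$ and all Koszul $A$-modules are projective over $R$. So $\Gamma$ is Koszul, and by the same lemma all Koszul $\Gamma$-modules are projective over $\Gamma_0$. Now apply Corollary \ref{both}.

Conversely, suppose that $f \colon P \to Q$ is a non-split monomorphism of projective left $R$-modules. The polynomial algebra $R[t]$, with $t$ in degree 1, is Koszul. Define $M$ by the exact sequence
\begin{equation}\label{module}
0 \longrightarrow P[t]\sh{1} \xrightarrow{\ tf\ } Q[t] \longrightarrow M \longrightarrow 0.
\end{equation}
Then $M$ is Koszul, but $M_1 \cong \coker f$ is not projective. By Theorem \ref{main}(3), $EM$ is not Koszul.

If (S) fails for right modules, take the Koszul algebra $A = R[t]/(t^2)$, for which $\Gamma \cong R^{\op}[t]$. The construction \eqref{module} over $R^{\op}$ gives a Koszul $\Gamma$-module which is not projective over $\Gamma_0$. By Theorem \ref{main}(2), it is not the dual of any Koszul $A$-module.
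\end{proof}

Koszul algebras which are not projective over their degree 0 part exist whenever (S) fails for left modules.

\begin{example}\label{nonproj}
Let $B = R[t]$ and let $M$ be as in \eqref{module}. Let $A$ be the tensor algebra over $B$ of the bimodule $X = M\sh{1} \otimes_k B$. Then $A_0 = R$, and $A$ is free as a right $B$-module. Applying $- \otimes_B R$ to the exact sequence $0 \to A \otimes_B X \to A \to B \to 0$ gives an exact sequence
\[
0 \to A \otimes_B M\sh{1} \otimes_k R \to A \otimes_B R \to R \to 0 .
\]
The functor $A \otimes_B -$ preserves linear resolutions, so a mapping cone gives a linear resolution of $R$. Thus $A$ is Koszul.

However, $\coker f$ is a direct summand of the $R$-module $A_2$. By Theorem \ref{main}(3), $\Tor_1^{\Gamma}(\Gamma_0, \Gamma_0)_2 \cong \Ext^1_R(A_2, R) \neq 0$. So $\Gamma$ is not generated in degrees 0 and 1, although $\Ext_{\Gamma}^{\ast}(\Gamma_0, \Gamma_0) \cong A$. If moreover $\gldim R = \infty$, then $A$ satisfies the hypotheses of none of \cite{Li1, Li2, Madsen2, Positselski, Woodcock}.
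\end{example}

\section{Diagonal algebras}

Throughout this section $T = A_0$. By Lemma \ref{products}, a diagonal algebra $A$ has the Koszul duality if and only if $A$ is reflexive.

Let ${}^{\perp}R$ be the class of $R$-modules $N$ with $\Ext_R^i(N,R) = 0$ for all $i \geqslant 1$, and write $N^{\ast} = \Hom_R(N,R)$. Recall that $N$ is \textit{Gorenstein projective} if $N \in {}^{\perp}R$, $N^{\ast} \in {}^{\perp}(R^{\op})$ and the evaluation map $N \to N^{\ast\ast}$ is bijective. An acyclic complex of finitely generated projective modules is \textit{totally acyclic} if it stays acyclic under $(-)^{\ast}$. It is \textit{minimal} if its differentials land in the radical.

We first prove the positive half of Theorem \ref{limit}.

\begin{proposition}\label{positive}
Let $A$ be a diagonal algebra, and suppose that every module in ${}^{\perp}A_0$ is projective. Then $(A, A_0)$ is admissible. In particular, $A$ has the Koszul duality.
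\end{proposition}

\begin{proof}
Let $P^{\bullet}$ be the minimal resolution of $A_0$, and let $C_j$ be as in Section 2, so that $C_0 = A_0$. The complex $\Hom_{A_0}(C_j, A_0)$ computes $\ext^{\ast}_A(A_0, A_0\sh{j})$, so its cohomology is bounded. We show by induction on $n$ that $A_n$ and $C_n$ are perfect over $A_0$. This is clear for $n = 0$.

Let $n \geqslant 1$. Filter $P^{\bullet}$ by the subcomplexes generated in degrees $\leqslant j$, and take the part of degree $n$. We obtain a filtration $F_0 \subseteq \cdots \subseteq F_n$ of an acyclic complex, with factors $A_{n-j} \otimes_{A_0} C_j$. Thus $F_0 = A_n$ and $F_{n-1}$ is quasi-isomorphic to $C_n[-1]$. By induction the factors with $0 < j < n$ are perfect. So there is a morphism $A_n \to C_n[-1]$ in the derived category whose cone is perfect.

It follows that $\Ext^i_{A_0}(A_n, A_0) = 0$ for $i \gg 0$. Some syzygy of $A_n$ therefore lies in ${}^{\perp}A_0$ and is projective. Hence $A_n$ is perfect, and so is $C_n$.
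\end{proof}

For the converse we construct graded directed categories, written as triangular matrix algebras. Two objects suffice when ${}^{\perp}R$ contains a module which is not Gorenstein projective; see \cite{JS2, RZ} for such modules.

\begin{lemma}\label{two}
Suppose that $N \in {}^{\perp}R$ is not Gorenstein projective. Then $A = \left( \begin{smallmatrix} k & 0 \\ N & R \end{smallmatrix} \right)$, with $N$ in degree 1, is diagonal and does not have the Koszul duality.
\end{lemma}

\begin{proof}
We have $\ext_A^{i+1}(A_0, A_0\sh{1}) \cong \Ext_R^i(N,R)$ for $i \geqslant 0$, and the only other nonzero group $\ext^i_A(A_0, A_0\sh{j})$ is $\hom_A(A_0,A_0)$. So $A$ is diagonal, and $\Gamma$ is the algebra of the same form built from $R^{\op}$ and $N^{\ast}$.

If $A$ had the Koszul duality, the same computation over $\Gamma$ would give $N^{\ast} \in {}^{\perp}(R^{\op})$ and $N \cong N^{\ast\ast}$. Then $N$ would be torsionless, so the evaluation map would be injective, and bijective by comparing dimensions. Thus $N$ would be Gorenstein projective.
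\end{proof}

To use a Gorenstein projective module we need four objects. The idea is to find an operator on a totally acyclic complex which is invertible on one half of the complex but not on the other.

Let $P_{\bullet}$ be a minimal totally acyclic complex over $R$, with $P_i$ in position $-i$. Let $U = R/\rad R$, viewed as a right module, so that $U \otimes_R P_{\bullet}$ has zero differential. Suppose that we are given
\begin{itemize}
\item an $(R,R)$-bimodule $L$ which is projective on each side;
\item a chain map $\theta \colon P_{\bullet} \to L \otimes_R P_{\bullet}$;
\item a homomorphism of right modules $\mu \colon U \otimes_R L \to U$.
\end{itemize}
These data define linear endomorphisms $\varphi_i = (\mu \otimes 1)(1 \otimes \theta_i)$ of $U \otimes_R P_i$.

\begin{proposition}\label{four}
Suppose that some scalar $c \neq 0$ is an eigenvalue of $\varphi_{-2}$ but of no $\varphi_i$ with $i \geqslant 0$. Then there is a finite-dimensional diagonal algebra $A$, generated in degrees 0 and 1, such that $A_0 = k \times R \times R \times k$ and
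\[
\ext^4_{\Gamma}(\Gamma_0, \Gamma_0\sh{3}) \neq 0 .
\]
In particular, $A$ does not have the Koszul duality.
\end{proposition}

\begin{proof}
\textbf{The algebra.} Put $V = R \oplus L$, and define
\[
\alpha = (1, \theta) \colon P_{\bullet} \to V \otimes_R P_{\bullet}, \qquad \beta = (-c, \mu) \colon U \otimes_R V \to U .
\]
The map $\beta$ is surjective. Let
\[
A' = \begin{pmatrix} R & 0 & 0 \\ V & R & 0 \\ U & U & k \end{pmatrix},
\]
with diagonal idempotents $e_1, e_2, e_3$. The subdiagonal has degree 1, the corner has degree 2, and the product of the two subdiagonal entries is $\beta$.

Since $V = e_2 A' e_1$, the map $\alpha$ induces, for each $n \leqslant 0$, a map of complexes of graded projective modules
\[
A'e_2 \otimes_R P_{\geqslant n}\sh{2} \longrightarrow A'e_1 \otimes_R P_{\geqslant n}\sh{1} .
\]
Here $P_{\geqslant n}$ is the complex $\cdots \to P_{n+1} \to P_n \to 0$. Let $X^n$ be the mapping cone. Its nonzero components are
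\[
X^n_1 = P_{\geqslant n}, \qquad X^n_2 = \mathrm{cone}(\alpha), \qquad X^n_3 = \mathrm{cone}(\varphi - c),
\]
where $\alpha$ is restricted to $P_{\geqslant n}$ and $\varphi - c$ acts on $U \otimes_R P_{\geqslant n}$.

The map $\alpha$ is injective with cokernel $L \otimes_R P_{\geqslant n}$, and $L$ is right projective. So $X^0_1$ and $X^0_2$ have cohomology only in position 0. By the choice of $c$, the complex $X^0_3$ is acyclic. Hence $X^0$ is a projective resolution of a module $M$ which is generated in degree 1.

Define $A = \left( \begin{smallmatrix} k & 0 \\ M & A' \end{smallmatrix} \right)$, with new idempotent $e_0$. It is generated in degrees 0 and 1. We have $Ae_i = A'e_i$ for $i \geqslant 1$, and an exact sequence
\begin{equation}\label{onepoint}
0 \to M \to Ae_0 \to A_0e_0 \to 0 .
\end{equation}
From now on we regard $X^n$ as a complex of projective $A$-modules.

\textbf{The algebra is diagonal.} We have $A_0e_3 = Ae_3$, and there are linear resolutions
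\begin{gather*}
0 \to Ae_3 \otimes_k U\sh{1} \to Ae_2 \to A_0e_2 \to 0, \\
0 \to Ae_3 \otimes_k (\ker \beta)\sh{2} \to Ae_2 \otimes_R V\sh{1} \to Ae_1 \to A_0e_1 \to 0 .
\end{gather*}
So $A_0e_i$ is diagonal for $i \geqslant 1$.

The complex $\hom_A(X^n, A_0\sh{j})$ is $(P_{\geqslant n})^{\ast}$ for $j = 1$, is $(P_{\geqslant n})^{\ast}[-1]$ for $j = 2$, and is zero otherwise. By total acyclicity, $(P_{\geqslant n})^{\ast}$ has cohomology only in position $n$. Thus
\begin{equation}\label{pure}
\Hom_{\cD(A)}(X^n, \Sigma^j A_0[i]) = 0 \quad \text{for } i \neq n-1 .
\end{equation}
For $n = 0$ this says that $\ext_A^i(M, A_0\sh{j}) = 0$ unless $i = j - 1$. By \eqref{onepoint}, $A_0e_0$ is diagonal as well.

\textbf{The duality fails.} The components of $Ae_1$, $Ae_2$ and $Ae_3$ are projective over $A_0$. By Proposition \ref{reflexive}, these modules and their shifts are reflexive, and so is $A_0e_0$. The kernel of the projection $X^{-5} \to X^0$ is a bounded complex of summands of finite sums of shifts of $Ae_1$ and $Ae_2$, so it is reflexive too. With \eqref{onepoint} we obtain
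\[
\delta(A) \cong \delta(Ae_0) \cong \delta(M) \cong \delta(X^0) \cong \delta(X^{-5}).
\]

By \eqref{pure}, $GX^{-5} \cong N[6]$ for a graded $\Gamma$-module $N$. Lemma \ref{functors}(4) gives
\[
H^2(G'GX^{-5})_3 \cong \Hom_{\cD(\Gamma)}(N[6], \Gamma_0\sh{3}[5]) = 0 .
\]
On the other hand, $H^2(X^{-5})_3$ contains $\coker(\varphi_{-2} - c) \neq 0$. The long exact sequence of $\eta_{X^{-5}}$ shows that $H^1(\delta(X^{-5}))_3 \neq 0$, and hence $H^1(\delta(A))_3 \neq 0$. Since $A$ has cohomology only in position 0, we conclude that
\[
\ext^4_{\Gamma}(\Gamma_0, \Gamma_0\sh{3}) \cong H^1(G'GA)_3 \cong H^1(\delta(A))_3 \neq 0 . \qedhere
\]
\end{proof}

We now produce the required data. Using a scalar of infinite order to create asymmetric homological behavior is a known device; see \cite{Schulz, JS1, RZ}. In those papers the scalar is built into the ring. Here it enters only through the bimodule $L$, so that $R$ itself can be as simple as $k[x]/(x^2)$.

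\begin{lemma}\label{data}
Suppose that $q \in k^{\times}$ has infinite order. Data satisfying the hypothesis of Proposition \ref{four} exist in each of the following cases.
\begin{enumerate}
\item There is a module $0 \neq W \in {}^{\perp}R$ with $\Omega^p W \cong W$ for some $p \geqslant 1$.
\item $R$ has a positive grading with semisimple degree 0 part, and there is a graded Gorenstein projective $R$-module which is not projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $W$ by $W \oplus \Omega W \oplus \cdots \oplus \Omega^{p-1}W$, we may assume that $\Omega W \cong W$. Let $P$ be the projective cover of $W$, and let $x$ be the composite $P \to W \cong \Omega W \subseteq P$, written on the right. Taking every $P_i$ to be $P$, with differential $x$, we get a minimal acyclic complex. It is totally acyclic because $\Ext^1_R(W,R) = 0$.

Let $x$ act on $P^{\ast}$ by $(xf)(y) = f(yx)$. The kernel and the image of $x$ agree on both $P$ and $P^{\ast}$, so both are free over $k[x]/(x^2)$. Define
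\[
L = (P \otimes_k P^{\ast}) / \mathrm{span}\{ yx \otimes f - q\, y \otimes xf \mid y \in P,\ f \in P^{\ast} \}.
\]
By freeness, $L$ is a direct sum of copies of $P$ as a left module, and of copies of $P^{\ast}$ as a right module.

Choose a dual basis, so that $\sum_s f_s(y) y_s = y$ for all $y \in P$. In $P^{\ast} \otimes_R P$ we have $\sum_s xf_s \otimes y_s = \sum_s f_s \otimes y_s x$, since both sides correspond to the endomorphism $x$. Put
\[
\theta_i(y) = q^i \sum_s (y \otimes f_s) \otimes y_s, \qquad \mu(u \otimes y \otimes f) = u f(y).
\]
Then
\[
\theta_{i-1}(yx) = q^i \sum_s (y \otimes xf_s) \otimes y_s = q^i \sum_s (y \otimes f_s) \otimes y_s x,
\]
so $\theta$ is a chain map. The map $\mu$ is well defined because $f(yx) \in \rad R$ annihilates $U$. Finally, $\varphi_i$ is multiplication by $q^i$ on $U \otimes_R P \neq 0$. Take $c = q^{-2}$.

(2) Write $|r|$ for the degree of a homogeneous element in the given grading. Remove the projective summands of the given module $W$. Splicing the minimal graded resolution of $W$ with the dual of that of $W^{\ast}$ gives a minimal totally acyclic complex $P_{\bullet}$ of graded modules with $P_0 \neq 0$.

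Let $L = Rb$ be free of rank one on the left, with right action $br = q^{-|r|} rb$. Put $\theta(y) = q^{|y|} b \otimes y$ and $\mu(u \otimes b) = u$. Then $\theta$ is an $R$-linear chain map. The map $\mu$ is $R$-linear because elements of positive degree annihilate $U$. The operator $\varphi_i$ acts by $q^j$ on the part of $U \otimes_R P_i$ of degree $j$.

If $P_i \neq 0$, let $m_i$ be its lowest degree. A nonzero element of degree $m_i$ is not in $\rad P_i$, so it is not a boundary and hence not a cycle. Its image is a nonzero element of $\rad P_{i-1}$. Thus $P_{i-1} \neq 0$ and $m_{i-1} < m_i$. Take $c = q^{m_{-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Statement (2) passes from $R$ to finite products of copies of $k$ and $R$. So it implies (1) by Proposition \ref{positive}.

Suppose that $k$ is not algebraic over a finite field, so that $k^{\times}$ has an element of infinite order. Suppose also that (2) fails. By Lemma \ref{two} we may assume that $R$ has a Gorenstein projective module which is not projective. By Proposition \ref{four} it is enough to verify one of the conditions of Lemma \ref{data}.

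In case (a), $\Omega$ permutes the finite set of isomorphism classes of indecomposable non-projective Gorenstein projective modules. So the first condition holds.

In case (b), $R = kH$ is not semisimple, so the group $H$ has a subgroup $C$ whose order is the characteristic of $k$. The module $k[H/C]$ is not projective, since its restriction to $C$ has a trivial summand. Inducing the periodic resolution of the trivial $kC$-module shows that its non-projective part $W$ satisfies $\Omega^2 W \cong W$. As $R$ is self-injective, $W \in {}^{\perp}R$, and the first condition holds again.

In case (c), $\gldim R = \infty$. Since $R$ is Gorenstein, a sufficiently high graded syzygy of $R/\rad R$ is Gorenstein projective, and it is not projective. So the second condition holds.
\end{proof}

We end with the simplest instance of the construction.

\begin{example}\label{fourteen}
Take $R = k[x]/(x^2)$ and $W = k$ in Lemma \ref{data}(1). The resulting algebra $A$ is given by the quiver
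\[
\xymatrix{ 0 \ar[r]^{a} & 1 \ar@(ul,ur)[]^{s} \ar@<0.5ex>[r]^{b} \ar@<-0.5ex>[r]_{b'} & 2 \ar@(ul,ur)[]^{t} \ar[r]^{g} & 3 }
\]
with paths composed from right to left and with relations
\[
s^2 = t^2 = sa = gt = 0, \quad tb = bs, \quad tb' = q\, b's, \quad b'a = ba, \quad gb' = q^2 gb .
\]
The loops have degree 0 and the other arrows have degree 1. This algebra has dimension 14. Its degree 0 part $k \times R \times R \times k$ is symmetric, has finite representation type and satisfies (S). If $q$ is not a root of unity, then $A$ is diagonal but $\Gamma$ is not. The only hypothesis of Theorem \ref{tilting} which fails is the finiteness of $\pd_{A_0} A_i$.
\end{example}

\begin{remark}
The finiteness condition on modules in Theorem \ref{tilting} cannot be dropped either. The algebra $A'$ in the proof of Proposition \ref{four} is Koszul and projective over $A'_0$, and $M\sh{-1}$ is a diagonal $A'$-module. The last step of that proof applies over $A'$ and gives $H^1(G'GM)_3 \neq 0$. Hence $E(M\sh{-1})$ is not diagonal.
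\end{remark}

\end{document}
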